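\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\wto}{\rightharpoonup}

\title[Discrete Boltzmann equation with localised collisions]{Large time convergence of the discrete Boltzmann equation with localised collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear discrete velocity Boltzmann equation on the one-dimensional torus, with a collision intensity that may vanish on most of the domain. Linear models, such as the Goldstein-Taylor equation, converge to equilibrium when every trajectory crosses the collision region. We show that for large data the relevant condition concerns \emph{pairs} of trajectories: any two particles that can collide must meet inside this region. Under this condition, for every model with distinct non-zero speeds, all bounded data in which each species is present converge exponentially in $L^\infty$ to their Maxwellian. No smallness, regularity or pointwise positivity is needed, and the model may have equilibria with missing species. For finite unions of intervals the condition is necessary and sufficient for the thermalisation of all solutions. An arbitrarily short interval suffices if the speed ratios are irrational, while rational ratios produce an explicit critical length. For an arbitrary collision region of positive measure we identify the sharp entropy level below which all solutions converge.
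\end{abstract}

{\tiny KEYWORDS. Discrete Boltzmann equation, large data, geometric control, hypocoercivity, exponential decay, persistence}

{\tiny MSC. 82C40, 35B40, 35Q20, 35L60, 93D23}

\section{Introduction}

We consider the discrete velocity Boltzmann equation on the torus $\T=\R/\Z$, for $t>0$:
\begin{equation}\label{eq:dvm}
\begin{gathered}
\partial_t f_n+c_n\partial_x f_n=Q_n:=\sigma(x)\sum_{\rho=(ij|kl)}A_\rho\,\nu_{\rho,n}\,(f_if_j-f_kf_l),\\
f_n(x,0)=\fin_n(x),\qquad n=1,\dots,N.
\end{gathered}
\end{equation}
Here $f_n\ge0$ is the density of the particles of species $n$, which move with speed $c_n$. The sum runs over a finite list of collisions $\rho=(ij|kl)$, in which a pair $i,j$ turns into a pair $k,l$ or vice versa. The $A_\rho$ are positive constants, and $\nu_\rho:=e_k+e_l-e_i-e_j\in\R^N$. The intensity $\sigma\in L^\infty(\T)$ is non-negative, and collisions take place only in
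$$\Omega:=\{\sigma>0\}.$$
The expected limits are the \emph{Maxwellians}, i.e.\ the vectors $M\in(0,\infty)^N$ with $M_iM_j=M_kM_l$ for all collisions. We refer to \cite{PI} for background on these models.

The linear prototype of \eqref{eq:dvm} is the Goldstein-Taylor equation. For it, Bernard and Salvarani \cite{BS} proved exponential convergence for non-trivial $\sigma\geq 0$ and characterised the rate, improving on the polynomial decay of \cite{DS}. Arnold, Einav, Signorello and W\"ohrer \cite{AESW} built a Lyapunov functional which gives explicit rates when $\sigma$ is bounded below, and which extends to more velocities. They regard these systems as simple instances of velocity discretisations of kinetic equations, and they single out a vanishing $\sigma$ as a much harder case. For linear equations with general velocity sets, exponential decay is governed by the \emph{geometric control condition}: every free trajectory has to spend a definite time in $\Omega$. See \cite{BS2,HL} and, for quantitative results, \cite{EM,DHHM}.

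Less is known about nonlinear models with large data. Global existence in one dimension is classical \cite{Ta,Be,Bo}. On the whole line the particles separate and collisions die out \cite{Be}. In a box, and with constant $\sigma$, Arkeryd and Illner \cite{AI} proved strong $L^1$ convergence to equilibrium for the three-velocity Broadwell model. Toshpulatov \cite{To} recently obtained exponential convergence for nonlinear models of Goldstein-Taylor and Carleman type. These obey a maximum principle, and their rates are bounded below in $x$. He names the discrete Boltzmann equation as a further goal. We know of no result on the convergence of large solutions of \eqref{eq:dvm} when $\sigma$ vanishes on an open set.

Three obstacles stand in the way. First, a collision needs two particles. Each of them may cross $\Omega$ regularly without ever finding the other one there. Second, \eqref{eq:dvm} has equilibria with missing species, and in general neither the conservation laws nor the entropy keep a solution away from them. For spatially homogeneous reaction networks, this is the difficulty behind the global attractor conjecture, which was resolved only recently \cite{Cr,O1,O2,LNWH}. Third, there is no maximum principle and no velocity averaging, so concentrations and oscillations must be excluded by other means.

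We overcome these obstacles for all models with distinct non-zero speeds, and find the control condition that governs the nonlinear equation. The main new ingredients are a Harnack inequality in time for the masses of the species, and a rigidity theorem for solutions that produce little entropy on a set of positive measure. The a priori bounds follow the tradition of \cite{Ta,Be,Bo}. We also use a concave minimum of finitely many affine functions as a substitute for the entropy. This device belongs to the work on reaction networks mentioned above: as far as we know it originates in \cite{O1,O2}, following the invariant regions of \cite{Cr}. We claim no credit for it, and prove the version that we need.

In \S\ref{sec:main} we describe the setting and state our results. The a priori estimates are collected in \S\ref{sec:pre}. In \S\ref{sec:persist} we show that no species can die out, and in \S\ref{sec:rigid} that solutions with little dissipation are close to equilibrium. The main theorem is proved in \S\ref{sec:conv}. Appendix \ref{app:lack} shows that the control condition is necessary, and Appendix \ref{app:proofs} contains a deferred proof.

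\section{The setting of the problem and main results}\label{sec:main}

Throughout the paper we assume the following:
\begin{itemize}
\item The speeds $c_n$ are non-zero and pairwise distinct.
\item Each collision $(ij|kl)$ involves four different species and conserves momentum, i.e.\ $c_i+c_j=c_k+c_l$. We call $\{i,j\}$ and $\{k,l\}$ \emph{colliding pairs}. Every species takes part in some collision.
\item $\Omega$ has positive measure.
\end{itemize}
The first two assumptions hold, for instance, for plane waves in a generic direction in any model in $\R^d$ whose velocities are non-zero and whose collisions conserve momentum and energy, once species that never collide are discarded.

Solutions are non-negative, bounded on bounded time intervals, and satisfy the integral form of \eqref{eq:dvm} along almost every characteristic. For a function $\phi$ on $\T$ we write
$$\bar\phi:=\int_\T\phi\,dx,\qquad \phi^{[n]}(x,t):=\phi(x-c_nt).$$
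The vector of masses $m(t):=\overline{f(t)}$ stays in $m(0)+\cS$, where $\cS:=\operatorname{span}\{\nu_\rho\}$.

If all $m_n(0)$ are positive, then $m(0)+\cS$ contains exactly one Maxwellian. Indeed, the minimiser of $\sum z_n\log z_n$ over the non-negative part of this set is positive and satisfies $\log z\perp\cS$. Two Maxwellians $M,M'$ in it satisfy $(M-M')\cdot(\log M-\log M')=0$, and so they are equal. The entropy relative to a Maxwellian $M$ is
$$H(f):=\sum_n\int_\T\Big(f_n\log\frac{f_n}{M_n}-f_n+M_n\Big)dx .$$

Two particles of species $k$ and $l$ meet periodically in time. Their meeting points form an orbit of the rotation of $\T$ by
$$\alpha_{kl}:=\frac{c_k}{c_k-c_l}.$$

\begin{definition}
We say that $\sigma$ satisfies the \emph{pair control condition} if there is $q_0\in\N$ such that, for every colliding pair $\{k,l\}$,
\begin{equation}\label{eq:pcc}
\operatorname*{ess\,inf}_{y\in\T}\ \sum_{q=1}^{q_0}\sigma(y+q\alpha_{kl})>0 .
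\end{equation}
\end{definition}

\begin{definition}
A non-negative $F\in L^1(\T)^N$ is a \emph{free state} if, for every collision,
$$F_i^{[i]}F_j^{[j]}=F_k^{[k]}F_l^{[l]}\qquad\text{a.e.\ on }\Omega\times(0,\infty).$$
A collision is \emph{idle} for $F$ if both sides vanish a.e.\ on that set. Given $M$, we denote by $H_*\in[0,\infty]$ the infimum of $H(F)$ over all bounded free states $F\ne M$ with $\bar F\in M+\cS$.
\end{definition}

A bounded free state gives the solution $f_n=F_n^{[n]}$, which keeps a constant distance from $M$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $M$ be a Maxwellian, and let $0\le\fin_n\le K$ and $m(0)\in M+\cS$. Then \eqref{eq:dvm} has a unique global solution, and
\begin{equation}\label{eq:main}
\norm{f(t)-M}_\infty\le Ce^{-\lambda t},\qquad t\ge0,
\end{equation}
in each of the following cases:
\begin{enumerate}[a)]
\item $\sigma$ satisfies the pair control condition, and $m_n(0)\ge1/K$ for all $n$.
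\item $\sigma$ is arbitrary, and $H(\fin)\le H_0<H_*$.
\end{enumerate}
The rate $\lambda>0$ depends only on the model, $\sigma$ and $M$. The constant $C$ depends in addition on $K$ and, in case b), on $H_0$. Moreover,
$$H_*\ge|\Omega|\min_nM_n,$$
and \eqref{eq:main} fails for some bounded datum with $m(0)\in M+\cS$ and $H(\fin)\le H_0$ whenever $H_0>H_*$.
\end{theorem}

Next we allow species to be absent initially. Let $S$ be the smallest set of species which contains those with $\fin_n\not\equiv0$, and which contains one pair of a collision whenever it contains the other. We call a species \emph{active} if it takes part in a collision between four species of $S$. All other species are unaffected by collisions, whatever $\sigma$ is.

\begin{theorem}\label{thm:iff}
Let $\Omega$ be a finite union of intervals on which $\sigma$ is bounded below by a positive constant. The following are equivalent:
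\begin{enumerate}[i)]
\item The pair control condition holds.
\item For every colliding pair for which $\alpha_{kl}$ is rational, with denominator $d$ in lowest terms, $\Omega+\frac1d\Z$ has full measure in $\T$.
\item For every bounded non-negative datum, each active species converges exponentially in $L^\infty$ to a positive constant.
\item For every bounded non-negative datum, each active species converges in $L^1$ to a constant.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\Omega$ is one interval, the condition reads $|\Omega|\ge\max 1/d$, the maximum being taken over the pairs in ii). If $c_k/c_l$ is irrational for all colliding pairs, every interval will do. A change of frame gives the following consequence. For any model with distinct speeds, rest particles included, an arbitrarily short collision window thermalises all solutions if it moves with a constant speed outside a countable set.
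\end{remark}

The linearisation of \eqref{eq:dvm} at $M$ is a non-homogeneous multi-velocity system of Goldstein-Taylor type. Let $\mathcal L$ be its generator on $\{u\in L^2(\T)^N:\bar u\in\cS\}$. Every rate known for this linear problem carries over to large data.

\begin{corollary}\label{cor:rate}
If $\norm{e^{t\mathcal L}}\le C_0e^{-\mu t}$ for all $t\geq0$, then in both cases of Theorem \ref{thm:main}
$$\norm{f(t)-M}_2\le Ce^{-\mu t}\norm{\fin-M}_2 .$$
\end{corollary}

\begin{remark}
Unlike those of \cite{AESW}, our constants are not explicit. We do not treat coinciding speeds, or collisions between particles of the same species. When \eqref{eq:pcc} fails, we do not know whether every uniformly positive datum with entropy above $H_*$ converges to $M$.
\end{remark}

\section{Preliminaries}\label{sec:pre}

Dividing $f$ and $M$ by the total mass, and multiplying $\sigma$ by it, we may assume that $\sum_n m_n=1$. Constants $c,C>0$ depend on the model, $\sigma$, $M$ and a bound $H_0$ for $H(\fin)$. A subscript $T$ indicates a further dependence on $T$. We put $\Sigma_T:=\T\times(0,T)$. This section and Lemma \ref{lem:harnack} apply to all non-negative bounded data of total mass one.

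Local existence, uniqueness and non-negativity are standard, and the solution continues as long as it is bounded. Since $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$, the H-theorem gives
\begin{equation}\label{eq:H}
\begin{split}
D_T(t)&:=H(f(t))-H(f(t+T))\\
&\ge4\sum_\rho A_\rho\int_t^{t+T}\!\!\int_\T\sigma\big(\sqrt{f_if_j}-\sqrt{f_kf_l}\big)^2dx\,ds .
\end{split}
\end{equation}
(If the datum is not bounded below, add a small constant to it and pass to the limit.) In particular $H(f(t))\le H_0$, so the $f_n(t)$ are uniformly integrable, with a modulus that depends only on $H_0$ and $M$.

\begin{lemma}\label{lem:waves}
Let $k\ne l$ and $T>0$.
\begin{enumerate}[i)]
\item For $\phi,\psi\in L^1(\T)$ we have $\int_0^T|\psi^{[l]}(x+c_ks,s)|\,ds\le C_T\norm\psi_1$, and therefore $\norm{\phi^{[k]}\psi^{[l]}}_{L^1(\Sigma_T)}\le C_T\norm\phi_1\norm\psi_1$.
\item If $\phi_q\wto\phi$ and $\psi_q\wto\psi$ in $L^1(\T)$, then $\phi_q^{[k]}\psi_q^{[l]}\wto\phi^{[k]}\psi^{[l]}$ in $L^1(\Sigma_T)$.
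\item If \eqref{eq:pcc} holds for $\{k,l\}$ and $T\ge q_0/|c_k-c_l|$, then
$$\int_{\Sigma_T}\sigma\,\phi^{[k]}\psi^{[l]}\ge c\,\bar\phi\,\bar\psi\qquad\text{for all }\phi,\psi\ge0 .$$
\end{enumerate}
\end{lemma}
\begin{proof}
Part i) holds since $\psi^{[l]}(x+c_ks,s)=\psi(x+(c_k-c_l)s)$.

For ii), use the coordinates $(x-c_kt,x-c_lt)$, in which the products are tensor products. They are uniformly integrable, and their integrals over rectangles converge.

For iii), put $b=|c_k-c_l|$ and cut $(0,q_0/b)$ into $q_0$ equal intervals. The integral is at least
$$\int_\T\phi(x)\int_0^{1/b}\psi(x+(c_k-c_l)s)\sum_{q=0}^{q_0-1}\sigma\Big(x+c_ks+\frac{qc_k}{b}\Big)ds\,dx .$$
As $c_k/b=\pm\alpha_{kl}$, the sum is bounded below by \eqref{eq:pcc}.
\end{proof}

\begin{lemma}\label{lem:line}
There is a non-decreasing function $\omega$, with $\omega(\tau)\to0$ as $\tau\to0$ and depending only on the speeds, $M$ and $H_0$, such that for $l\ne n$, $t\geq 0$, $\tau\le1$ and a.e.\ $x$
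$$\int_0^\tau f_l(x+c_ns,t+s)\,ds\le\omega(\tau).$$
\end{lemma}
\begin{proof}
Put $J_p(y,s):=\sum_l(c_l-c_n)^pf_l(y+c_ns,t+s)$. Conservation of mass and momentum gives $\partial_sJ_1+\partial_yJ_2=0$. Hence $P(y):=\int_0^\tau J_2(y,s)\,ds$ satisfies $P'=J_1(\cdot,0)-J_1(\cdot,\tau)$. If $I\ni x$ is an interval of length $\sqrt\tau$, then
$$P(x)\le\frac1{\sqrt\tau}\int_IP\,dy+\int_I\big(|J_1(y,0)|+|J_1(y,\tau)|\big)dy .$$
The first term is at most $C\sqrt\tau$. The second tends to zero with $\tau$, by uniform integrability. Since the speeds are distinct, $P$ controls the integral in the statement.
\end{proof}

Write the collisions that involve $n$ in the form $(nj|kl)$. We say that the pair $\{k,l\}$ \emph{produces} $n$. Then $Q_n=Q_n^+-\ell_nf_n$, where $Q_n^+$ is the sum of the terms $\sigma A_\rho f_kf_l$ and $\ell_n$ is the sum of the terms $\sigma A_\rho f_j$. Note that $j,k,l\ne n$.

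\begin{prop}\label{prop:apriori}
The solution is global. For $t\ge0$, $0\le s\le T$ and $k\ne l$ we have
\begin{gather}
\norm{f(t+s)}_\infty\le C_T\norm{f(t)}_\infty,\label{eq:growth}\\
f_n(x+c_ns,t+s)\ge c_T\Big(f_n(x,t)+\int_0^sQ_n^+(x+c_nr,t+r)\,dr\Big),\label{eq:lower}\\
\int_t^{t+s}\!\!\int_\T f_kf_l\le C_T\,m_k(t+s)\,m_l(t+s).\label{eq:upper}
\end{gather}
If $s\le1$, the last integral is also at most $C\omega(s)m_k(t+s)$. Finally, with $F=f(t)$, there are functions $R_n\geq0$ on $\T$ such that
\begin{equation}\label{eq:free}
|f_n(x,t+s)-F_n^{[n]}(x,s)|\le R_n^{[n]}(x,s),\qquad\norm{R_n}_1\le C_T\sqrt{D_T(t)} .
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{lem:line}, the integral of $Q_n^+$ along an $n$-characteristic over $[t,t+\tau]$ is at most $C\omega(\tau)\sup_{[t,t+\tau]}\norm f_\infty$. So $\norm f_\infty$ at most doubles within a fixed time. This gives global existence and \eqref{eq:growth}.

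The same lemma bounds the integral of $\ell_n$ along an $n$-characteristic by $C_T$, and Duhamel's formula gives \eqref{eq:lower}. In particular,
$$f_n(x+c_nr,t+r)\le C_Tf_n(x+c_ns,t+s)\qquad\text{for }0\le r\le s.$$
Using this for $k$ and $l$, together with Lemma \ref{lem:waves} i), we get \eqref{eq:upper}. Using it for $k$ only, together with Lemma \ref{lem:line}, we get the second bound.

For \eqref{eq:free} take $R_n(x):=\int_0^T|Q_n|(x+c_nr,t+r)\,dr$. Factor $f_if_j-f_kf_l$ as a difference of squares, and apply the Cauchy-Schwarz inequality with \eqref{eq:H} and \eqref{eq:upper}.
\end{proof}

\section{Persistence of the masses}\label{sec:persist}

In this section we assume the pair control condition, and fix $T$ so that Lemma \ref{lem:waves} iii) applies to all colliding pairs. We first show that the number of collisions in a time window obeys the law of mass action, up to bounded factors.

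Inequalities between vectors are meant componentwise. Define $\Gamma:[0,1]^N\to[0,1]^N$ by
$$\Gamma(m)_n:=\max\big(\{m_n\}\cup\{m_km_l:\ \{k,l\}\text{ produces }n\}\big).$$
This map is monotone, and $\Gamma(\theta m)\ge\theta^2\Gamma(m)$ for $0\le\theta\le1$.

The number $\Gamma^p(m)_n$ is the largest product of entries of $m$ over the leaves of a labelled binary tree of depth at most $p$, with root $n$, in which the children of each vertex produce that vertex. If a label occurs twice on a branch, we may replace the upper subtree by the lower one without decreasing the product. Hence $\Gamma^{N+1}=\Gamma^N$.

\begin{lemma}\label{lem:harnack}
For $t\ge0$ we have
\begin{equation}\label{eq:gen}
m(t+NT)\ge c\,\Gamma^N(m(t)).
\end{equation}
For $t\ge NT$ we have $m(t+T)\le Cm(t)$ and, for every colliding pair,
\begin{equation}\label{eq:massaction}
c\,m_k(t+T)m_l(t+T)\le\int_t^{t+T}\!\!\int_\T\sigma f_kf_l\le C\,m_k(t+T)m_l(t+T).
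\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:lower} and Lemma \ref{lem:waves} iii),
\begin{equation}\label{eq:fluxlow}
\int_t^{t+T}\!\!\int_\T\sigma f_kf_l\ge c\,m_k(t)m_l(t).
\end{equation}
Inserting this into \eqref{eq:lower} gives $m(t+T)\ge c\,\Gamma(m(t))$, and \eqref{eq:gen} follows by iteration.

Put $m^\sharp(t):=\Gamma^N(m(t))$. Then $m\le m^\sharp$, and $m^\sharp_km^\sharp_l\le m^\sharp_n$ whenever $\{k,l\}$ produces $n$. We claim that $m^\sharp$ grows at a bounded rate.

Let $s\le\tau\le1$ and $m':=m(t+s)$. By Proposition \ref{prop:apriori},
$$m_n'\le m_n(t)+C_1\max_{\{k,l\}\text{ produces }n}\min\big(\omega(\tau)m_k',\ \omega(\tau)m_l',\ m_k'm_l'\big).$$
Fix $\tau$ with $2C_1\omega(\tau)\le1$. For each $n$, either $m_n'\le2m_n(t)$, or there is a pair $\{k,l\}$ producing $n$ with
$$m_k'>m_n',\qquad m_l'>m_n',\qquad m_n'\le2C_1m_k'm_l' .$$
Go through the $N$ species in decreasing order of $m'_n$. By induction we find $m'\le Cm^\sharp(t)$. Applying $\Gamma^N$ yields $m^\sharp(t+s)\le Cm^\sharp(t)$ for $s\le\tau$, which proves the claim.

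For $t\ge NT$, a bounded number of such steps and \eqref{eq:gen} give
$$m(t+T)\le m^\sharp(t+T)\le Cm^\sharp(t-NT)\le Cm(t).$$
Now \eqref{eq:massaction} follows from \eqref{eq:fluxlow} and \eqref{eq:upper}.
\end{proof}

The next lemma supplies the substitute for the entropy mentioned in the introduction (cf.\ \cite{O1,O2}). Its point is that the tolerance $E$ may depend on the slope $r$ in an arbitrary way. The proof is deferred to Appendix \ref{app:proofs}.

\begin{lemma}\label{lem:affine}
Let $d\ge0$, $a\le2$ and $\Delta:=\{r\in\R^d:a\le r_1\le\dots\le r_d\le2\}$, and let $E:\Delta\to(0,\infty)$ be any function. There are a finite set $R\subset\Delta$ containing $\mathbf a:=(a,\dots,a)$, a number $\eta>0$, and functions $b_r(h)=O(h^{a+\eta})$ for $r\in R$, with $b_{\mathbf a}=0$, such that the following holds for all small $h>0$. If $p_1\le\dots\le p_d\le2$ and $r\in R$ minimises
$$L_r:=\sum_{n=1}^d(r_n-r_{n-1})h^{p_n}+b_r(h)\qquad(r_0:=a),$$
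then $|r_n-\max(p_n,a)|\le E(r)$ for all $n$.
\end{lemma}

\begin{prop}\label{prop:persist}
In case a) of Theorem \ref{thm:main} there is $\epsilon_0>0$, depending only on the model, $\sigma$, $M$ and $K$, such that $m_n(t)\ge\epsilon_0$ for all $n$ and $t\ge0$.
\end{prop}
\begin{proof}
Put $m^q:=m((N+q)T)$. By \eqref{eq:lower} it is enough to bound this sequence from below. By \eqref{eq:lower} and \eqref{eq:massaction} there is $\Lambda\ge1$, depending only on the stated quantities, such that all entries of $m^0$ are at least $1/\Lambda$, $m^{q+1}\ge m^q/\Lambda$, and
\begin{equation}\label{eq:scheme}
m^{q+1}-m^q=\sum_\rho\nu_\rho\big(\kappa^+_{\rho,q}\,m_i^{q+1}m_j^{q+1}-\kappa^-_{\rho,q}\,m_k^{q+1}m_l^{q+1}\big),
\end{equation}
with $\kappa^\pm_{\rho,q}\in[\Lambda^{-1},\Lambda]$.

Write $r^\pi$ for a permutation of the vector $r$. Apply Lemma \ref{lem:affine} with $d=N$, $a=0$, and a function $E\le\frac12$ such that $E(r)\le\frac18|r^\pi\cdot\nu_\rho|$ whenever $r^\pi\cdot\nu_\rho\ne0$. Define
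$$\Psi(m):=\min_{r\in R,\ \pi}\big(r^\pi\cdot m+b_r(h)\big)\le0 .$$
Let $m\in[h^2,1]^N$, write $m_n=h^{w_n}$, and let $m_{(1)}\ge\dots\ge m_{(N)}$ be its ordered entries. Define $p_n$ by $h^{p_n}=m_{(n)}+\dots+m_{(N)}$, a number between $m_{(n)}$ and $Nm_{(n)}$. By the rearrangement inequality and summation by parts, $\Psi(m)=\min_rL_r$. So the minimum is attained at a vector $r^\pi$ with
\begin{equation}\label{eq:slope}
|r^\pi_n-w_n|\le E(r)+\frac{\log N}{|\log h|}\qquad\text{for all }n .
\end{equation}
For $h\le1/\Lambda$ small enough, $\Psi$ has the following three properties.
\begin{enumerate}[(1)]
\item $\Psi=0$ on $[1/\Lambda,1]^N$. Indeed, $R$ is finite and $b_r(h)\to0$.
\item If $m\in[h^2,1]^N$ and $\min_nm_n\le h$, then $\Psi(m)<0$. Indeed, $p_N\ge1>E(0)$, so $r=0$ is not a minimiser.
\item If $r^\pi$ is as in \eqref{eq:slope} and $r^\pi\cdot\nu_\rho>0$, then $m_km_l\le\Lambda^{-2}m_im_j$. If $r^\pi\cdot\nu_\rho<0$, the same holds with the pairs exchanged.
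\end{enumerate}
To see (3), note that $m_km_l/(m_im_j)=h^{w\cdot\nu_\rho}$, and that \eqref{eq:slope} gives $w\cdot\nu_\rho\ge\frac12r^\pi\cdot\nu_\rho-o(1)$. The positive numbers $r^\pi\cdot\nu_\rho$ form a finite set which does not depend on $h$.

We show by induction that $\Psi(m^q)=0$ and $\min_nm_n^q>h$. For $q=0$ this follows from (1) and (2). If it holds for $q$, then $m^{q+1}\in[h^2,1]^N$. Choose $r^\pi$ as in \eqref{eq:slope} at the point $m^{q+1}$. By (3), every term of \eqref{eq:scheme} has a non-negative scalar product with $r^\pi$. Therefore
$$\Psi(m^{q+1})=r^\pi\cdot m^{q+1}+b_r(h)\ge r^\pi\cdot m^q+b_r(h)\ge\Psi(m^q)=0,$$
and (2) completes the induction.
\end{proof}

\section{Solutions with little dissipation}\label{sec:rigid}

By \eqref{eq:free}, a solution that produces little entropy almost streams freely. We shall classify the free states, and then exclude oscillations. The three lemmas below concern one collision $(ij|kl)$, and $n$ runs over its four species. They use no control condition.

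\begin{lemma}\label{lem:linear}
If $V_n\in L^2(\T)$ and $V_i^{[i]}+V_j^{[j]}=V_k^{[k]}+V_l^{[l]}$ a.e.\ on $\Omega\times(0,\infty)$, then each $V_n$ is constant.
\end{lemma}
\begin{proof}
For a.e.\ $x\in\Omega$, multiply the identity by $e^{2\pi\mathrm i\xi t}$ and take its mean over $t>0$. This gives
$$\sum_n\nu_{\rho,n}\widehat{V_n}(\xi/c_n)\,e^{2\pi\mathrm i\xi x/c_n}=0,$$
where $\widehat{V_n}(p):=0$ for $p\notin\Z$. For $\xi\ne0$ the frequencies $\xi/c_n$ are distinct. A trigonometric polynomial that vanishes on a set of positive measure has zero coefficients.
\end{proof}

\begin{lemma}\label{lem:allornothing}
Let $0\le g_n\in L^2(\T)$ and $g_i^{[i]}g_j^{[j]}=g_k^{[k]}g_l^{[l]}=:P$ a.e.\ on $\Omega\times(0,\infty)$. Then either $P=0$ a.e.\ on this set, or the four functions are positive constants.
\end{lemma}
\begin{proof}
For $T>0$ define
\begin{align*}
B(y)&:=\int_0^T\big(1_\Omega\,g_k^{[k]}g_l^{[l]}\big)(y+c_is,s)\,ds,\\
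B'(y)&:=\int_0^T\big(1_\Omega\,g_j^{[j]}\big)(y+c_is,s)\,ds .
\end{align*}
Since $c_i\notin\{0,c_j,c_k,c_l\}$, each factor in the integrands is a translate, depending on $y$, of a fixed function of $s$. Translations are continuous in $L^2$ and $1_\Omega$ is bounded, so $B$ and $B'$ are continuous. Moreover,
\begin{equation}\label{eq:BB}
B=g_iB'\qquad\text{a.e.}
\end{equation}

Let $Z_n$ be the support of the measure $1_{\{g_n=0\}}dx$. It is closed, $g_n>0$ a.e.\ outside it, and it meets every neighbourhood of each of its points in positive measure. By \eqref{eq:BB}, $g_i>0$ a.e.\ on the open set $\{B>0\}$, so $B=0$ on $Z_i$. As $T$ is arbitrary, $P$ vanishes at almost all points of $\Omega\times(0,\infty)$ with $x-c_it\in Z_i$. The same holds for the other three species.

It follows that, for a.e.\ $x\in\Omega$, both of the relatively closed sets
\begin{gather*}
\{t>0:\ x-c_it\in Z_i\text{ or }x-c_jt\in Z_j\},\\
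\{t>0:\ x-c_kt\in Z_k\text{ or }x-c_lt\in Z_l\}
\end{gather*}
agree with $\{t:P(x,t)=0\}$ up to null sets. Each is the support of the restriction of Lebesgue measure to it. So they are equal, and we denote them by $Z(x)$.

Assume that $P$ is not zero a.e. Then $Z(x)\ne(0,\infty)$ for a set of $x\in\Omega$ of positive measure. Suppose that some $Z_n$ is non-empty. Then $Z(x)$ is unbounded, so for these $x$ it contains the right endpoint $t$ of a complementary interval. At this time, $x-c_nt$ is an endpoint of a complementary arc of $Z_n$, both for some $n\in\{i,j\}$ and for some $n\in\{k,l\}$. There are countably many such endpoints, and two characteristics with different speeds meet in countably many points. So only countably many $x$ can occur, which is a contradiction.

Thus all four functions are positive a.e. For $T\ge1/|c_i|$, the functions $B$ and $B'$ are then positive everywhere. By \eqref{eq:BB}, $\log g_i$ is bounded, and likewise for the other species. Lemma \ref{lem:linear}, applied to $\log g_n$, concludes the proof.
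\end{proof}

\begin{lemma}\label{lem:osc}
Let $g_n=g_{n,q}\ge0$ be sequences with $g_n\wto a_n$ and $g_n^2\wto z_n$ in $L^1(\T)$, where $a_n$ and $z_n$ are positive constants. Assume that
$$g_i^{[i]}g_j^{[j]}-g_k^{[k]}g_l^{[l]}\to0\qquad\text{in }L^2(\Omega'\times(0,1)),$$
where $|\Omega'|>0$. Then $g_n\to a_n$ in $L^2(\T)$.
\end{lemma}
\begin{proof}
Put $\tilde g_n:=g_n-a_n$. Then $\tilde g_n^2\wto z_n-a_n^2=:a_n^2u_n^2$ with $u_n\ge0$, and we must show that $u_n=0$. By Lemma \ref{lem:waves} ii), $a_ia_j=a_ka_l$.

The product $\tilde g_i^{[i]}\tilde g_k^{[k]}\tilde g_l^{[l]}$ is dominated by $(\tilde g_i^{[i]})^2+(\tilde g_k^{[k]}\tilde g_l^{[l]})^2$, so it is uniformly integrable. Along a subsequence it converges weakly in $L^1(\Sigma_1)$ to some $W$. Multiply the assumption by $\tilde g_i^{[i]}$ and pass to the weak limit, using Lemma \ref{lem:waves} ii). This gives
\begin{equation}\label{eq:W1}
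W=a_ja_i^2u_i^2\qquad\text{a.e.\ on }\Omega'\times(0,1).
\end{equation}

We claim that there is $\theta<1$ such that, for every bounded interval $J\subset\R$,
\begin{equation}\label{eq:theta}
\limsup_{q\to\infty}\ \sup_{\xi\in\R}\Big|\int_J\tilde g_k(y)e^{\mathrm i\xi y}dy\Big|\le\theta a_k|J| .
\end{equation}
Along bounded sequences of frequencies the integrals tend to zero. If $|\xi|\to\infty$, their modulus is $\int_Jg_k\cos(\xi y+\varphi)\,dy+o(1)$ for suitable phases $\varphi$. Let $J_\epsilon\subset J$ be the set where the cosine exceeds $1-\epsilon$. Then $|J_\epsilon|\le C\sqrt\epsilon\,|J|+o(1)$. By the Cauchy-Schwarz inequality, $\int_{J_\epsilon}g_k\le\frac12a_k|J|+o(1)$ for some $\epsilon\in(0,1)$ that depends only on $z_k/a_k^2$. This proves \eqref{eq:theta} with $\theta=1-\epsilon/2$.

Now use the coordinates $y=x-c_it$ and $y'=x-c_kt$ on the plane. In these, $x-c_lt=\beta(y+\beta'y')$ with $\beta\ne0$. For intervals $I,J$ let $I':=I+\beta'J$ and $\phi(y):=1_{I'}(y)\tilde g_l(\beta y)$. The integral of the triple product over $I\times J$ equals
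$$\int_I\tilde g_i(y)\int_J\tilde g_k(y')\,\phi(y+\beta'y')\,dy'\,dy .$$
The inner integral is a Fourier multiplier acting on $\phi$, and its symbol is controlled by \eqref{eq:theta}. Plancherel's theorem gives, in the limit,
$$\Big|\int_{I\times J}W\,dy\,dy'\Big|\le\theta a_k|J|\cdot a_iu_i|I|^{1/2}\cdot a_lu_l\big(|I|+|\beta'||J|\big)^{1/2}.$$
Apply Lebesgue's differentiation theorem with $|J|/|I|$ fixed, and then let this ratio tend to zero. We obtain $|W|\le\theta a_ia_ka_lu_iu_l$ a.e. With \eqref{eq:W1} and $a_ia_j=a_ka_l$, this gives $u_i^2\le\theta u_iu_l$.

Exchanging the roles of the species gives $u_l^2\le\theta'u_iu_l$ with $\theta'<1$. Hence $u_i=u_l=0$, and in the same way $u_j=u_k=0$.
\end{proof}

\begin{corollary}\label{cor:free}
Let $F\ne M$ be a free state with $\bar F\in M+\cS$. Then some collision is idle for $F$, and $H(F)\ge H_*\ge|\Omega|\min_nM_n$.
\end{corollary}
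\begin{proof}
Apply Lemma \ref{lem:allornothing} to $\sqrt F$. Each collision is either idle or involves four positive constants. If none is idle, then $F$ is a Maxwellian in $M+\cS$, so $F=M$.

Now let $(ij|kl)$ be idle. Replace each $F_n$, on the set $\{F_n>0\}$, by its mean over this set. The result is a bounded free state with the same masses and the same idle collisions, so it differs from $M$. By Jensen's inequality its entropy is at most $H(F)$. Hence $H(F)\ge H_*$.

Finally, almost every point of $\Omega\times(0,1)$ is a zero of $F_i^{[i]}$ or of $F_j^{[j]}$. So $|\{F_i=0\}|+|\{F_j=0\}|\ge|\Omega|$, and $H(F)\ge|\Omega|\min_nM_n$. Taking the infimum over bounded $F$ gives the bound on $H_*$.
\end{proof}

\begin{prop}\label{prop:close}
Consider either case of Theorem \ref{thm:main}. For every $\epsilon>0$ there are $L,\delta>0$, the same for all admissible data and all $t\geq0$, such that $D_L(t)\le\delta$ implies $\norm{f(t)-M}_1\le\epsilon$.
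\end{prop}
\begin{proof}
Otherwise there are admissible solutions $f^q$ and times $t_q$ with $D_q(t_q)\to0$, such that $F:=f^q(t_q)$ stays at a positive $L^1$ distance from $M$. Put $g_n:=\sqrt{F_n}$.

Fix $T$. By \eqref{eq:free} and Lemma \ref{lem:waves} i),
$$(f^q_kf^q_l)(\cdot,t_q+\cdot)-F_k^{[k]}F_l^{[l]}\to0\qquad\text{in }L^1(\Sigma_T),\quad k\ne l.$$
Since $|\sqrt a-\sqrt b|^2\le|a-b|$, it follows from \eqref{eq:H} that, for every collision and every $T$,
\begin{equation}\label{eq:balance}
\sqrt\sigma\,\big(g_i^{[i]}g_j^{[j]}-g_k^{[k]}g_l^{[l]}\big)\to0\qquad\text{in }L^2(\Sigma_T).
\end{equation}
Consequently $\sigma\big(F_i^{[i]}F_j^{[j]}-F_k^{[k]}F_l^{[l]}\big)\to0$ in $L^1(\Sigma_T)$.

By uniform integrability we may assume that $F\wto G$ in $L^1$ and $g\wto\gamma$ in $L^2$. By Lemma \ref{lem:waves} ii), $G$ is a free state, and $\bar G\in M+\cS$. In case a), Proposition \ref{prop:persist} and Lemma \ref{lem:waves} iii) show that no collision is idle for $G$. In case b), lower semicontinuity gives $H(G)\le H_0<H_*$. In both cases $G=M$, by Corollary \ref{cor:free}.

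For a set $U$ of positive measure and $R>0$ we have
$$\int_UF_n\le\sqrt R\int_Ug_n+\int_{\{F_n>R\}}F_n.$$
The left side tends to $M_n|U|$, and the last term is uniformly small for large $R$. So $\int_U\gamma_n>0$, and thus $\gamma_n>0$ a.e. By \eqref{eq:balance} and Lemma \ref{lem:allornothing}, the $\gamma_n$ are positive constants.

Lemma \ref{lem:osc} now applies, with $\Omega'=\{\sigma>s\}$ for a small $s>0$. It shows that $g\to\gamma$ in $L^2$. Hence $F\to M$ in $L^1$, which is a contradiction.
\end{proof}

\section{Convergence to equilibrium}\label{sec:conv}

We now write $f_n=M_n(1+v_n)$, so that $(M_n\bar v_n)_n\in\cS$. We begin with an observability inequality, which we prove by the usual compactness-uniqueness argument.

\begin{lemma}\label{lem:obs}
There is $T\ge\max_n1/|c_n|$ such that
$$\sum_\rho\int_{\Sigma_T}\sigma\Big|\sum_n\nu_{\rho,n}V_n^{[n]}\Big|^2\ge c\norm V_2^2$$
for all $V\in L^2(\T)^N$ with $(M_n\bar V_n)_n\in\cS$.
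\end{lemma}
\begin{proof}
Otherwise there are such $V^q$, of norm one, for which the left side with $T=q$ tends to zero. Assume that $V^q\wto V$. By Lemma \ref{lem:linear}, $V$ is a constant vector, and it is orthogonal to $\cS$. Hence $\sum_nM_nV_n^2=0$, and $V^q\wto0$.

Expand the squares on $\Sigma_{T_0}$, where $T_0=\max_n1/|c_n|$. The mixed terms tend to zero by Lemma \ref{lem:waves} ii). The diagonal terms add up to at least $c\,\bar\sigma\norm{V^q}_2^2$, because every characteristic goes around the torus. This is a contradiction.
\end{proof}

We fix this $T$ and put
$$Y(t):=\max_n\norm{v_n(t)}_\infty,\qquad\varepsilon(t):=\norm{v(t)}_1+\sqrt{D_T(t)} .$$

\begin{lemma}\label{lem:contract}
There are $\kappa,\varepsilon_0>0$ such that $\varepsilon(t)\le\varepsilon_0$ implies
$$Y(t+T)\le e^{-\kappa}Y(t)+C\varepsilon(t),\qquad\sup_{0\le s\le T}Y(t+s)\le2Y(t)+C\varepsilon(t).$$
\end{lemma}
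\begin{proof}
Along an $n$-characteristic we have $\dot v_n=-\mathsf av_n+\mathsf b$, where
$$\mathsf a=\sigma\sum A_\rho M_j(1+v_j)\ge0,\qquad\mathsf b=\sigma\sum A_\rho M_j(v_k+v_l+v_kv_l-v_j),$$
and the sums run over the collisions $(nj|kl)$. By \eqref{eq:free} and Lemma \ref{lem:waves} i), for $l\ne n$ the integral of $|v_l|$ along this characteristic over $[t,t+T]$ is at most $C\varepsilon(t)$. By \eqref{eq:growth}, $\norm v_\infty\le C(1+Y(t))$ on this time interval. The characteristic goes around the torus, so for some $\kappa>0$
$$\int_t^{t+T}\mathsf a\ge2\kappa-C\varepsilon(t),\qquad\int_t^{t+T}|\mathsf b|\le C\varepsilon(t)\big(1+Y(t)\big).$$
Duhamel's formula gives both claims.
\end{proof}

\begin{prop}\label{prop:local}
There are $y_0,\lambda,C>0$, depending only on the model, $\sigma$ and $M$, such that $Y(0)\le y_0$ implies $Y(t)\le Ce^{-\lambda t}$.
\end{prop}
\begin{proof}
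We may take $H_0=1$. We have $H(f)\le C\norm v_2^2$, and the Csisz\'ar-Kullback-Pinsker inequality gives $\varepsilon(t)^2\le CH(f(t))$. Hence $\varepsilon(t)\le Cy_0$ for all $t$. For small $y_0$, Lemma \ref{lem:contract} then shows that $Y(t)\le Cy_0$ for all $t$.

Since $f$ is now bounded, \eqref{eq:H} bounds the $L^2$ norm of $\sqrt\sigma\,(f_if_j-f_kf_l)$ over $[t,t+T]$ by $C\sqrt{D_T(t)}$. Let $V=v(t)$. Integrating along characteristics gives
$$\norm{v_n(\cdot,t+\cdot)-V_n^{[n]}}_{L^2(\Sigma_T)}\le C\sqrt{D_T(t)}.$$
Moreover, $f_kf_l-f_if_j=M_iM_j\big(\nu_\rho\cdot v+O(y_0|v|)\big)$. Lemma \ref{lem:obs} therefore yields
$$\norm V_2^2\le CD_T(t)+Cy_0^2\norm V_2^2 .$$
For small $y_0$ it follows that $H(f(t))\le CD_T(t)$, i.e.\ $H(f(t+T))\le(1-c)H(f(t))$. So $\varepsilon(t)$ decays exponentially. By Lemma \ref{lem:contract}, so does $Y(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
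Global existence was shown in Proposition \ref{prop:apriori}, and the lower bound on $H_*$ in Corollary \ref{cor:free}. If $H_0>H_*$, a bounded free state provides the counterexample. It remains to prove \eqref{eq:main}. In case a) we take for $H_0$ a bound on the entropy in terms of $K$. All constants below are uniform over the admissible data.

For $0<\epsilon\le\varepsilon_0$, call $q\in\N_0$ \emph{$\epsilon$-good} if $\varepsilon(qT)\le\epsilon$. By Proposition \ref{prop:close} there are $L\ge T$ and $\delta>0$ such that $q$ is $\epsilon$-good whenever $D_L(qT)\le\delta$. Since $\sum_qD_L(qT)\le(L/T+1)H_0$, the number of indices that are not $\epsilon$-good is at most some $B(\epsilon)$.

First take $\epsilon=\varepsilon_0$. At a good index, Lemma \ref{lem:contract} gives $Y((q+1)T)\le\max(Y(qT),C)$. At any other index, $1+Y$ is multiplied by at most a constant, by \eqref{eq:growth}. Hence $\sup_tY(t)\le Y_1$ for a uniform constant $Y_1$.

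Next let $\epsilon$ be small and $p\in\N$ large. Among the first $(B(\epsilon)+1)p$ indices there are $p$ consecutive $\epsilon$-good ones. At the end of this run, Lemma \ref{lem:contract} gives
$$Y\le e^{-\kappa p}Y_1+C\epsilon\le y_0 .$$
So the solution enters the range of Proposition \ref{prop:local} within a uniformly bounded time, and \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
The function $u=f-M$ solves $\partial_tu=\mathcal Lu+Q(u)$, where $Q(u)$ is the collision term evaluated at $u$. We have $\overline{Q(u)}\in\cS$ and $\norm{Q(u)}_2\le C\norm u_\infty\norm u_2$. By Duhamel's formula,
$$e^{\mu t}\norm{u(t)}_2\le C_0\norm{u(0)}_2+C\int_0^t\norm{u(s)}_\infty\,e^{\mu s}\norm{u(s)}_2\,ds .$$
By \eqref{eq:main}, $\norm{u(s)}_\infty$ is integrable in time, and Gronwall's lemma concludes the proof.
\end{proof}

\appendix
\section{Lack of convergence without pair control}\label{app:lack}

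\begin{proof}[Proof of Theorem \ref{thm:iff}]
\emph{i) $\Leftrightarrow$ ii).} All orbits of an irrational rotation enter a given interval within a bounded number of steps. So \eqref{eq:pcc} holds automatically when $\alpha_{kl}$ is irrational. When $\alpha_{kl}$ is rational with denominator $d$, the orbits are the cosets of $\frac1d\Z$, and \eqref{eq:pcc} is the condition in ii).

\emph{i) $\Rightarrow$ iii).} A collision that does not lie within $S$ has a species outside $S$ in each of its pairs. By uniqueness, the species outside $S$ therefore remain zero. The active species solve the model formed by the collisions within $S$, which again satisfies our assumptions. By \eqref{eq:gen}, all of them have positive mass after a finite time. From that time on, Theorem \ref{thm:main} a) applies.

\emph{iii) $\Rightarrow$ iv)} is trivial.

\emph{iv) $\Rightarrow$ ii).} Suppose that ii) fails for $\{k,l\}$. Then the complement of $\Omega+\frac1d\Z$ contains a neighbourhood of some point $y_0$. Particles of species $k$ and $l$ that start at $y$ and $y'$ meet at the points $y+\alpha_{kl}(y'-y+q)$, $q\in\Z$. If $y$ and $y'$ lie in a short interval $I$ around $y_0$, none of these points belongs to $\Omega$. So the datum with $\fin_k=\fin_l=1_I$, and all other components zero, streams freely for all time. The species $k$ is active, but it does not converge.
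\end{proof}

We close with two examples.

\smallskip\noindent
\emph{A critical length.} Oblique plane waves in the planar four-velocity Broadwell model have speeds $\pm a,\pm b$ with $0<a<b$, and the single collision $(a,-a\,|\,b,-b)$. Both pairs have $\alpha=\frac12$. Let $\sigma=1_\Omega$ for an interval $\Omega$. If $|\Omega|\ge\frac12$, every datum with positive masses converges exponentially to its Maxwellian.

If $|\Omega|<\frac12$, choose $I$ as in the proof above and let all four initial densities equal $1_I$. This solution contains every species and never undergoes a collision. Yet its Maxwellian $|I|(1,1,1,1)$ is locally exponentially stable, by Proposition \ref{prop:local}. So the linear control condition does not govern large data.

\smallskip\noindent
\emph{Equilibria with missing species.} Take the speeds $c_n=s+n$ for $n=-2,\dots,2$, with $s$ irrational, and the collisions
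$$(-2,2\,|\,{-1},1),\qquad(-2,1\,|\,{-1},0),\qquad(-1,2\,|\,0,1).$$
The three vectors $\nu_\rho$ are independent, so mass and momentum are the only conserved combinations of the masses. Every density of the species $n=0$ alone, of mass one, is a free state with the same conserved quantities as $M=\frac15(1,\dots,1)$. Hence $H_*\le\log5$ even when $\Omega=\T$, and part b) of Theorem \ref{thm:main} does not reach large data. Part a) shows that, for any collision interval, no solution with positive masses converges to these states.

\section{Deferred proof}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:affine}]
We use induction on $d$. The case $d=0$ is trivial, so let $d\ge1$. For each $t\in[a,2]$, apply the induction hypothesis to the variables $r'=(r_2,\dots,r_d)$, with $t$ in place of $a$ and with the tolerance $\frac12E(t,r')$. This gives $R_t$, $\eta_t$, $b^t_{r'}$ and the expressions $L^t_{r'}$. Put
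$$G_t:=\min_{r'\in R_t}L^t_{r'},\qquad e(t):=\min\Big(\eta_t,\ \tfrac12\min_{r'\in R_t}E(t,r')\Big).$$
The increments $r_n-r_{n-1}$ are non-negative, and $L^t_{\mathbf t}=0$. Hence, for small $h$ and uniformly in $p$,
\begin{equation}\label{eq:G}
-C_th^{t+\eta_t}\le G_t\le0 .
\end{equation}

There is a chain $a=t_0<\dots<t_J=2$ with $t_j-t_{j-1}<e(t_{j-1})+e(t_j)$. To see this, let $s$ be the supremum of the points that can be reached from $a$ by such a chain. Some point of $(s-e(s),s]$ can be reached, and so can $s$. If $s<2$, the chain could be continued beyond $s$. Thus $s=2$. We may now choose $\beta_j\in(t_{j-1},t_j)$ with
$$t_j-e(t_j)<\beta_j<t_{j-1}+e(t_{j-1}).$$
Let $R:=\{(t_j,r'):0\le j\le J,\ r'\in R_{t_j}\}$ and
$$b_{(t_j,r')}(h):=b^{t_j}_{r'}(h)-\sum_{i=1}^j(t_i-t_{i-1})h^{\beta_i}.$$
Then $b_{\mathbf a}=0$, and $b_r(h)=O(h^{a+\eta})$ for some $\eta>0$. Moreover,
$$L_{(t_j,r')}=\sum_{i=1}^j(t_i-t_{i-1})\big(h^{p_1}-h^{\beta_i}\big)+L^{t_j}_{r'} .$$

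Let $r=(t_j,r')$ be a minimiser. Then $r'$ minimises $L^{t_j}$. If $j\ge1$, comparison with the index $j-1$ and \eqref{eq:G} give
$$(t_j-t_{j-1})\big(h^{p_1}-h^{\beta_j}\big)\le G_{t_{j-1}}-G_{t_j}\le C_{t_j}h^{t_j+\eta_{t_j}}=o(h^{\beta_j}).$$
So $h^{p_1}\le2h^{\beta_j}$, and $p_1>t_j-e(t_j)$ for small $h$. If $j<J$, comparison with the index $j+1$ gives
$$(t_{j+1}-t_j)\big(h^{p_1}-h^{\beta_{j+1}}\big)\ge G_{t_j}-G_{t_{j+1}}\ge-C_{t_j}h^{t_j+\eta_{t_j}}=o(h^{\beta_{j+1}}),$$
because $\beta_{j+1}<t_j+\eta_{t_j}$. So $h^{p_1}\ge\frac12h^{\beta_{j+1}}$, and $p_1<t_j+e(t_j)$ for small $h$. Since $t_0=a$ and $p_1\le2=t_J$, we find in all cases that
$$|\max(p_1,a)-t_j|\le e(t_j)\le\tfrac12E(r).$$

For $n\ge2$, the induction hypothesis gives $|r_n-\max(p_n,t_j)|\le\frac12E(r)$. As $p_n\ge p_1$, we also have
$$0\le\max(p_n,t_j)-\max(p_n,a)\le\big(t_j-\max(p_1,a)\big)_+\le\tfrac12E(r).$$
Adding the last two bounds gives the claim. Only finitely many values of $t$ were used, so a single smallness condition on $h$ suffices.
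\end{proof}

\begin{thebibliography}{99}
\bibitem{AI} L.~Arkeryd and R.~Illner, \emph{The Broadwell model in a box: strong $L^1$-convergence to equilibrium}, Bericht Nr.~71, Arbeitsgruppe Technomathematik, Universit\"at Kaiserslautern, 1992.
\bibitem{AESW} A.~Arnold, A.~Einav, B.~Signorello and T.~W\"ohrer, \emph{Large time convergence of the non-homogeneous Goldstein-Taylor equation}, arXiv:2007.11792.
\bibitem{Be} J.~T.~Beale, \emph{Large-time behavior of discrete velocity Boltzmann equations}, Comm. Math. Phys. 106 (1986), 659--678.
\bibitem{BS} \'E.~Bernard and F.~Salvarani, \emph{Optimal estimate of the spectral gap for the degenerate Goldstein-Taylor model}, J. Stat. Phys. 153 (2013).
\bibitem{BS2} \'E.~Bernard and F.~Salvarani, \emph{On the exponential decay to equilibrium of the degenerate linear Boltzmann equation}, J. Funct. Anal. 265 (2013).
\bibitem{Bo} J.-M.~Bony, \emph{Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace}, Journ\'ees \'Equations aux d\'eriv\'ees partielles, 1987.
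\bibitem{Cr} G.~Craciun, \emph{Toric differential inclusions and a proof of the global attractor conjecture}, arXiv:1501.02860.
\bibitem{DS} L.~Desvillettes and F.~Salvarani, \emph{Asymptotic behavior of degenerate linear transport equations}, Bull. Sci. Math. 133 (2009).
\bibitem{DHHM} H.~Dietert, F.~H\'erau, H.~Hutridurga and C.~Mouhot, \emph{Quantitative geometric control in linear kinetic theory}, arXiv:2209.09340.
\bibitem{EM} J.~Evans and I.~Moyano, \emph{Quantitative rates of convergence to equilibrium for the degenerate linear Boltzmann equation on the torus}, arXiv:1907.12836.
\bibitem{HL} D.~Han-Kwan and M.~L\'eautaud, \emph{Geometric analysis of the linear Boltzmann equation I. Trend to equilibrium}, Ann. PDE 1 (2015).
\bibitem{LNWH} H.~Lv, C.~Ni, M.~Wang and S.~He, \emph{Global convergence of detailed balanced mass action systems}, arXiv:2610.30808.
\bibitem{O1} OpenAI, \emph{Boundedness and persistence of weakly reversible mass-action systems}, preprint, 25 September 2026, github.com/openai/math.
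\bibitem{O2} OpenAI, \emph{Uniform permanence in weakly reversible mass-action systems}, preprint, 5 October 2026, github.com/openai/math.
\bibitem{PI} T.~P{\l}atkowski and R.~Illner, \emph{Discrete velocity models of the Boltzmann equation: a survey on the mathematical aspects of the theory}, SIAM Rev. 30 (1988).
\bibitem{Ta} L.~Tartar, \emph{Existence globale pour un syst\`eme hyperbolique semi-lin\'eaire de la th\'eorie cin\'etique des gaz}, S\'eminaire Goulaouic-Schwartz, 1975/76.
\bibitem{To} G.~Toshpulatov, \emph{Long time behavior of discrete velocity kinetic equations}, arXiv:2508.03646.
\end{thebibliography}

\end{document}
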